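\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}

\newcommand{\net}{\mathcal{N}}
\newcommand{\rev}[1]{\overline{#1}}
\newcommand{\capa}{\operatorname{Cap}}
\newcommand{\lcap}{\operatorname{LCap}}

\begin{document}

\title{On the equivalence of sum-networks and multiple-unicast networks at all rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a sum-network, every terminal has to compute the sum of the source symbols.
Rai and Dey associated with each multiple-unicast network a sum-network which is
equivalent to it at rate one. Their equivalence fails for fractional codes, and
the numbers of sources and terminals grow with the given network. Both
limitations are addressed here. For every multiple-unicast network, a
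sum-network is constructed which has a $(k,n)$ solution, $k\le n$, if and only if
the given network has a $(3k-2n,n)$ solution. This holds for linear codes, for
non-linear codes and for the reverse networks, and it gives an exact relation
between the two capacities. It is then shown that two sources and two terminals,
the smallest possible numbers, are enough to capture the solvability of any
multiple-unicast network under arbitrary codes, and also its exact linear
capacity. The corresponding formula for the non-linear capacity is proved for
index coding networks, and for all networks with an edge removal property. Its
validity in general is shown to imply a weaker form of that property. As a
consequence of these results, it is undecidable whether the sum of two sources
can be sent to two terminals at the min-cut rate.
\end{abstract}

\begin{IEEEkeywords}
Network coding, function computation, sum-networks, coding capacity, edge removal.
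\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{W}{hen} a single source has to be delivered to several terminals,
coding at the intermediate nodes achieves the min-cut bound~(\cite{acly}), and
linear codes are enough for this purpose~(\cite{lyc}). No such description is
available when different terminals ask for different sources. Dougherty et al.\
showed that linear codes can be insufficient~(\cite{dfz05}), that the capacity
need not be attained by any code~(\cite{dfz06}), and that scalar linear
solvability can express any system of integer polynomial
equations~(\cite{dfz08}). Li~(\cite{li}) proved that solvability is undecidable.
All this already happens for \emph{multiple-unicast networks}, in which each
source is wanted by exactly one terminal, because every communication network
can be converted to a solvably equivalent network of this kind~(\cite{dz}).

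Solvability concerns codes of rate one. The capacity is a finer invariant. It is
defined through $(k,n)$ fractional codes, which process $k$ symbols of each
source in $n$ uses of the network.

This paper is about \emph{sum-networks}, in which every terminal wants the sum
of all the sources. Ramamoorthy~(\cite{ram}) proved that with two sources or two
terminals, rate one is achievable as soon as every source has a path to every
terminal. Rate one with three sources and three terminals was treated by
Ramamoorthy and Langberg~(\cite{rl}) and characterized by Shenvi and
Dey~(\cite{sd}). Less is known at other rates. Rai et al.~(\cite{rds}) observed
that the min-cut bound is tight with one source or one terminal, and that half
of it is achievable with two. An example in \cite{rl} with two sources and two
terminals has min-cut $2$ but no linear code of rate $2$. With many sources and
terminals, every positive rational number is a capacity~(\cite{raidas}), and the
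capacity can depend on the alphabet~(\cite{tr}).

The basic result on the generality of sum-networks is due to Rai and
Dey~(\cite[Theorem~1]{rd}). From a multiple-unicast network $\net$ with $m$
source-terminal pairs, they built a sum-network $C_1(\net)$ with $m+1$ sources
and $2m$ terminals. It is solvable, or linearly solvable, exactly when $\net$
is, and the same holds for the two reverse networks. They also noted that the
equivalence breaks down below rate one. If all the pairs of $\net$ share a single
edge, then $\net$ has capacity $1/m$, while $C_1(\net)$ has capacity at least
$1/2$. This leaves two questions, which to our knowledge have remained open. Can
a sum-network capture the capacity of $\net$, and not only its solvability? How
many sources and terminals are really needed?

The closest earlier work on the second question concerns communication networks.
Kamath et al.~(\cite{katw}) reduced the achievability of a given rate tuple in a
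multiple-unicast network to that of a larger rate pair in a two-unicast network.
The idea of paying for fewer sessions by a higher rate is theirs. Wong et
al.~(\cite{wel}) showed that the extension of that reduction to non-linear
capacity is tied to the open \emph{edge removal} problem~(\cite{jeh,le}). In that
reduction the new network depends on the rate tuple being tested. In our
capacity results, one network serves for all rates.

\subsection{Contributions and organization of the paper}

The model and the notation are fixed in Section~\ref{sec:model}.
\begin{itemize}
\item In Section~\ref{sec:frac}, we extend all four parts of
\cite[Theorem~1]{rd} to fractional codes (Theorem~\ref{th:frac}). The capacity
of the new sum-network is an explicit affine function of that of $\net$, for
linear as well as non-linear codes (Corollary~\ref{cor:cap}).

\item In Section~\ref{sec:two}, we obtain the four parts with only two sources
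and two terminals (Theorem~\ref{th:two}). We then give a network with two sources
and two terminals which is equivalent to $\net$ at all rates under linear codes
(Theorem~\ref{th:twofrac}).

\item In Section~\ref{sec:nonlin}, we study the non-linear capacity of the last
network (Theorem~\ref{th:nonlin}). We characterize when it meets the min-cut
bound. We find its exact value when $\net$ has an edge removal property, which
index coding networks do. We do not determine it for every $\net$, and we show
that the expected formula would settle a form of the edge removal problem.

\item In Section~\ref{sec:conseq}, we deduce undecidability, insufficiency of
linear codes, non-reversibility and unachievability of capacity for two sources
and two terminals.
\end{itemize}
Section~\ref{sec:disc} lists what remains open. The longer proofs are in the
appendices.

\section{System model}
\label{sec:model}

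We use the model of \cite{rd}. A network is a finite directed acyclic graph with
distinguished sources and terminals. Parallel edges are allowed; they can be
removed by subdivision. Without loss of generality, sources have no incoming
edges and terminals have no outgoing edges. The alphabet is a finite abelian
group $G$ of order $q\ge2$. For linear codes it is a finite field $F$.

In a $(k,n)$ code, each source holds a message in $G^k$ and each edge carries a
vector in $G^n$. An edge leaving a source carries a function of its message. Any
other edge carries a function of the vectors entering its tail. The code is a
\emph{solution} if every terminal computes its demand correctly for all values
of the messages. It is \emph{linear} if all the edge functions and decoding
functions are $F$-linear. By convention, every network has a linear $(k,n)$
solution for $k\le0$. A $(k,n)$ solution gives a $(k',n)$ solution for $k'\le k$
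by padding with zeros, and an $(\ell k,\ell n)$ solution by repetition.

A rate $R$ is \emph{achievable} if there is a $(k,n)$ solution with $k/n\ge R$.
The \emph{capacity} $\capa(\cdot)$ is the supremum of the achievable rates over
$G$. The \emph{linear capacity} $\lcap(\cdot)$ is the supremum for linear codes
over $F$. The alphabet is the same on both sides of every formula, and is omitted
from the notation. The \emph{min-cut bound} of a sum-network is the smallest
min-cut between a source and a terminal. It is an upper bound on the
capacity~(\cite{rds}).

Throughout, $\net$ is a multiple-unicast network with sources $w_1,\ldots,w_m$
and terminals $z_1,\ldots,z_m$, where $z_i$ demands the message of $w_i$. The
indices $i,l$ range over $1,\ldots,m$. A bar denotes the \emph{reverse network},
in which all the edges are turned around, so that sources and terminals exchange
their roles.

Our constructions depend on a positive integer $c$, and the reader may take $c=1$
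at first. A \emph{link} is a bundle of $c$ parallel edges. In a code of block
length $n$, a link carries a vector in $G^\nu$. Here and below,
\[
\nu=cn,\qquad \varphi(x)=\frac{2c+\min\{c,x\}}{3}.
\]
Entropies are taken to the base $q$, with the messages of the sum-network
independent and uniform.

\section{Equivalent networks under fractional coding}
\label{sec:frac}

Below the highest rate, the edges that a construction adds to $\net$ have spare
room, which a code can use to assist $\net$. We arrange that this room can be
used only for information about one source of $\net$ at a time. Its effect can
then be counted exactly.

\vspace*{2mm}
\noindent\textbf{Construction $\mathbf{C_3}$:} \emph{A sum-network equivalent to
$\net$ at all rates}: We first define a sum-network $B(\net)$. It contains
$\net$, the sources $s_i,p_i,p_i'$, the intermediate nodes $u_i,v_i,u_i',v_i'$,
and the terminals $t,t',t_1,\ldots,t_m$. For every $i$ it has the links
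\begin{align*}
&(s_i,w_i),\ (z_i,t_i),\\
&(s_i,u_i),\ (p_i,u_i),\ (u_i,v_i),\qquad (s_i,u_i'),\ (p_i',u_i'),\ (u_i',v_i'),\\
&(v_i,t),\ (p_i',t),\qquad (v_i',t'),\ (p_i,t'),\\
&(v_i,t_i),\ (v_i',t_i),\qquad (v_l,t_i),\ (p_l',t_i)\ \text{ for } l\ne i.
\end{align*}
The sum-network $C_3(\net)$ is the disjoint union of $B(\net)$ and the reverse of
$B(\rev\net)$, together with a link from each source of either part to each
terminal of the other part. It has $4m+2$ sources and $4m+2$ terminals. The
second part is needed only for the statements about reverse networks.

For each $i$, the nodes $s_i,p_i,p_i',u_i,v_i,u_i',v_i'$ are connected as in the
network $\mathcal S_3$ of \cite{rd,rl}, which has capacity $2/3$~(\cite{rds}).
Forcing partial sums on bottleneck edges, and filling the remaining room with
uncoded symbols, is the method of \cite{raidas,tr}.

\begin{theorem}
\label{th:frac}
Let $1\le k\le\nu$.\\
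(i) $C_3(\net)$ has a linear $(k,n)$ solution over $F$ if and only if $\net$ has
a linear $(3k-2\nu,n)$ solution over $F$.\\
(ii) $C_3(\net)$ has a $(k,n)$ solution over $G$ if and only if $\net$ has a
$(3k-2\nu,n)$ solution over $G$.\\
(iii) Part (i) holds for the reverse networks $\rev{C_3(\net)}$ and $\rev\net$.\\
(iv) Part (ii) holds for the reverse networks $\rev{C_3(\net)}$ and $\rev\net$.\\
For $k>\nu$, neither $C_3(\net)$ nor its reverse has a $(k,n)$ solution.
\end{theorem}

Appendix~\ref{app:frac} contains the proof.

\begin{corollary}
\label{cor:cap}
For every multiple-unicast network $\net$,
\[
\capa(C_3(\net))=\varphi(\capa(\net)),\qquad
\lcap(C_3(\net))=\varphi(\lcap(\net)).
\]
The same equalities hold for the reverse networks.
\end{corollary}
\begin{IEEEproof}
A $(k,n)$ solution of $C_3(\net)$ satisfies $k/n\le c$ and
$3k/n-2c\le\capa(\net)$. Hence $k/n\le\varphi(\capa(\net))$. Conversely, a
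$(j,n)$ solution of $\net$ with $0\le j\le cn$ gives a $(3j,3n)$ solution. This
in turn gives a $(j+2cn,3n)$ solution of $C_3(\net)$, whose rate is
$\varphi(j/n)$. The other cases are identical.
\end{IEEEproof}

\begin{remark}
A. For $c=1$ and $k=n$, Theorem~\ref{th:frac} gives the four equivalences of
\cite[Theorem~1]{rd}. B. If $c$ is at least the out-degree of $w_1$, then
$\capa(\net)\le c$, and the minimum in $\varphi$ can be dropped. Tripling every
edge of $C_3(\net)$ then gives a sum-network whose capacity is exactly
$\capa(\net)+2c$.
\end{remark}

\section{Sum-networks with two sources and two terminals}
\label{sec:two}

With one source or one terminal, the capacity over a field is found by a min-cut
computation~(\cite{rds}). With two, achievability of rate one is a matter of
connectivity~(\cite{ram}). So the most that one can hope for is an equivalence
with two sources and two terminals at rates larger than one. We now prove such
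equivalences.

\vspace*{2mm}
\noindent\textbf{Construction $\mathbf{C_4}$:} \emph{Two sources and two
terminals}: The sum-network $C_4(\net)$ contains $\net$, the sources $s_X,s_Y$,
the terminals $t_a,t_b$, and the nodes $\xi_i,\eta_i,\alpha_i,\beta_i$. For every
$i$ it has the links
\begin{align*}
&(s_X,\xi_i),\ (\xi_i,\alpha_i),\ (\xi_i,\beta_i),\qquad
(s_Y,\eta_i),\ (\eta_i,\beta_i),\ (\eta_i,w_i),\\
&(z_i,\alpha_i),\ (\alpha_i,t_a),\ (\beta_i,t_b).
\end{align*}
These are the solid links in Fig.~\ref{fig:branch}. The source messages are $X$
and $Y$, and $S=X+Y$. We write $x_i,y_i,o_i,a_i,b_i$ for the vectors on
$(s_X,\xi_i)$, $(s_Y,\eta_i)$, $(z_i,\alpha_i)$, $(\alpha_i,t_a)$,
$(\beta_i,t_b)$ respectively, and $y=(y_1,\ldots,y_m)$.

Any code for $C_4(\net)$ induces a code on $\net$, in which $w_i$ takes the input
$y_i$ and $z_i$ produces the output $o_i=o_i(y)$. The function on
$(\eta_i,w_i)$ is absorbed into the edge functions at $w_i$. The induced code is
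linear if the given code is.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth]
\node (sx) at (0,1.7) {$s_X$};   \node (sy) at (0,0) {$s_Y$};
\node (xi) at (1.8,1.7) {$\xi_i$}; \node (et) at (1.8,0) {$\eta_i$};
\node (be) at (3.4,0.9) {$\beta_i$}; \node (tb) at (5.2,0.9) {$t_b$};
\node (w) at (3.4,0) {$w_i$};    \node (z) at (5.4,0) {$z_i$};
\node at (4.4,0) {$\net$};
\node (al) at (7.2,0) {$\alpha_i$}; \node (ta) at (8.9,0) {$t_a$};
\node (u) at (3.4,-1) {$u_i$};   \node (v) at (5.4,-1) {$v_i$};
\node (un) at (7.2,-1.7) {$u_{i+1}$};
\draw[dotted] (3.05,-0.35) rectangle (5.7,0.35);
\draw[->] (sx) -- node[above]{$x_i$} (xi);
\draw[->] (sy) -- node[above]{$y_i$} (et);
\draw[->] (xi) -- (be); \draw[->] (et) -- (be); \draw[->] (et) -- (w);
\draw[->] (xi) -| (al);
\draw[->] (be) -- node[above]{$b_i$} (tb);
\draw[->] (z) -- node[above]{$o_i$} (al);
\draw[->] (al) -- node[above]{$a_i$} (ta);
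\draw[->,dashed] (et) -- (u);
\draw[->,dashed] (u) -- node[above]{$e_i$} (v);
\draw[->,dashed] (v) -- (al); \draw[->,dashed] (v) -- (un);
\draw[->,dashed] (et) |- (un);
\end{tikzpicture}
\caption{The links with index $i$ in $C_4(\net)$ (solid), and those added in
$C_5(\net)$ (dashed)}
\label{fig:branch}
\end{figure}

The converse proofs rest on the following lemma.

\begin{lemma}
\label{lem:align}
Let $X,Y$ be independent and uniform on $G^K$, where $K=L\nu-\sigma$, and let
$S=X+Y$. Let $x^*$ be a function of $X$, and let $y^*$ and $d$ be functions of
$Y$, where $x^*,y^*\in G^\nu$. Suppose that $S$ is determined by each of two
$L$-tuples of $G^\nu$-valued random variables. Suppose also that some entry $a$
of the first tuple is a function of $(x^*,d)$, and some entry $b$ of the second
is a function of $(x^*,y^*)$. Then $H(y^*\mid d)\le2\sigma$.
\end{lemma}
\begin{IEEEproof}
The other entries of the first tuple have joint entropy at most $(L-1)\nu$. So
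$I(a;S)\ge K-(L-1)\nu=\nu-\sigma$, and likewise $I(b;S)\ge\nu-\sigma$. The sum
$S$ is independent of $Y$, and it is also independent of $X$. Therefore
\begin{align*}
\nu-\sigma&\le I(x^*,d;S)=I(x^*;S\mid d)\le\nu-H(x^*\mid S,d),\\
\nu-\sigma&\le I(x^*,y^*;S)=I(y^*;S\mid x^*)\le\nu-H(y^*\mid S,x^*).
\end{align*}
Using the independence of $S$ and $Y$ once more,
\[
H(y^*\mid d)=H(y^*\mid S,d)\le H(x^*\mid S,d)+H(y^*\mid S,x^*)\le2\sigma .
\]
\end{IEEEproof}

\begin{theorem}
\label{th:two}
Let $n\ge1$.\\
(i) $C_4(\net)$ has a linear $(m\nu,n)$ solution over $F$ if and only if $\net$
has a linear $(\nu,n)$ solution over $F$.\\
(ii) $C_4(\net)$ has an $(m\nu,n)$ solution over $G$ if and only if $\net$ has a
$(\nu,n)$ solution over $G$.\\
(iii) Part (i) holds for the reverse networks $\rev{C_4(\net)}$ and $\rev\net$.\\
(iv) Part (ii) holds for the reverse networks $\rev{C_4(\net)}$ and $\rev\net$.
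\end{theorem}
\begin{IEEEproof}
Given a solution of $\net$, let $x_i$ and $y_i$ be the $i$-th blocks of length
$\nu$ of $X$ and $Y$. Then $\net$ delivers $y_i$ to $z_i$, and we take
$a_i=b_i=x_i+y_i$.

Conversely, consider an $(m\nu,n)$ solution of $C_4(\net)$. Setting $X=0$ shows
that $y$ determines $Y$. So $y$ takes every value in $(G^\nu)^m$.
Lemma~\ref{lem:align}, with $L=m$, $\sigma=0$ and $(x^*,y^*,d)=(x_i,y_i,o_i)$,
gives $H(y_i\mid o_i)=0$. Thus $o_i(y)$ determines $y_i$ for all $y$, and the
induced code solves $\net$. If the code is linear, then $o_i(y)=0$ implies
$y_i=0$, so the decoding function can be taken to be linear. This proves (i) and
(ii).

Finally, exchanging the names $s_X\leftrightarrow t_b$, $s_Y\leftrightarrow t_a$,
$\xi_i\leftrightarrow\beta_i$ and $\eta_i\leftrightarrow\alpha_i$ turns
$\rev{C_4(\net)}$ into $C_4(\rev\net)$. This gives (iii) and (iv).
\end{IEEEproof}

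Suppose now that the message length is $\sigma$ symbols below its largest
possible value. Then there are $\sigma$ spare symbols at $s_Y$, at $t_a$ and at
$t_b$. The next construction adds a path through which each of these three
reserves helps \emph{every} pair of $\net$ by $\sigma$ symbols. The converse will
show that a linear code cannot gain more.

\vspace*{2mm}
\noindent\textbf{Construction $\mathbf{C_5}$:} \emph{Two sources and two
terminals, all rates}: The sum-network $C_5(\net)$ is obtained from $C_4(\net)$
by adding the nodes $u_1,\ldots,u_{m+1},v_1,\ldots,v_m$ and the links
\begin{align*}
&(u_i,v_i),\ (v_i,u_{i+1}),\ (v_i,\alpha_i),\ (\eta_i,u_i),\ (\eta_i,u_{i+1})
\quad\text{for } 1\le i\le m,\\
&(s_Y,u_1),\ (s_X,u_{m+1}),\ (u_{m+1},t_a),\ (u_{m+1},t_b).
\end{align*}
We write $e_i$ for the vector on $(u_i,v_i)$.

The min-cut bound of $C_5(\net)$ is $(m+1)c$ for every $\net$. Indeed, each
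source has $m+1$ outgoing links, and it has $m+1$ link-disjoint paths to each
terminal. From $s_Y$ to $t_a$, these enter $u_1$ from $s_Y$ and $u_{i+1}$ from
$\eta_i$. The other three cases are evident.

\begin{theorem}
\label{th:twofrac}
Let $0\le k\le\nu$.\\
(i) $C_5(\net)$ has a linear $(m\nu+k,n)$ solution over $F$ if and only if $\net$
has a linear $(3k-2\nu,n)$ solution over $F$. Consequently,
\[
\lcap(C_5(\net))=mc+\varphi(\lcap(\net)).
\]
(ii) If $\net$ has a $(3k-2\nu,n)$ solution over $G$, then $C_5(\net)$ has an
$(m\nu+k,n)$ solution over $G$. For $k=\nu$, the converse is also true.
\end{theorem}

Appendix~\ref{app:twofrac} contains the proof. Part (i) carries over to the
reverse networks, since reversal preserves the existence of linear $(k,n)$
solutions for both kinds of networks~(\cite[Section~IV]{rd}).

\section{Non-linear codes and edge removal}
\label{sec:nonlin}

In view of Corollary~\ref{cor:cap} and Theorem~\ref{th:twofrac}, one expects that
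\begin{equation}
\capa(C_5(\net))=mc+\varphi(\capa(\net)).
\label{eq:formula}
\end{equation}
The difficulty is that all the inputs of $\net$ now come from one source, so they
can be slightly dependent.

A $(k,n)$ solution of $\net$ \emph{with $r$ helper symbols} is defined like an
ordinary solution, with one change. The edge functions at the sources and the
decoding functions at the terminals may also depend on a vector $h\in G^r$, which
is a function of all the messages. For $\delta>0$, let $\capa_\delta(\net)$ be
the supremum of $k/n$ over such solutions with $r\le\delta n$. Let
$\capa_{0+}(\net)=\inf_{\delta>0}\capa_\delta(\net)$. We say that $\net$ has the
\emph{edge removal property} if
\begin{equation}
\capa_\delta(\net)\le\capa(\net)+\delta\quad\text{for all }\delta>0,
\label{eq:er}
\end{equation}
and the \emph{weak edge removal property} if $\capa_{0+}(\net)=\capa(\net)$.
These are zero-error forms of the question of \cite{jeh,le}, applied to an edge
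carrying $h$. To our knowledge, neither has been proved or disproved for general
networks.

An \emph{index coding network} has two intermediate nodes $u,v$, the edges
$(w_i,u)$, $(u,v)$, $(v,z_i)$, and an arbitrary set of edges $(w_l,z_i)$ with
$l\ne i$.

\begin{theorem}
\label{th:nonlin}
(i) For every $\net$, $\capa(C_5(\net))\ge mc+\varphi(\capa_{0+}(\net))$.\\
(ii) The capacity of $C_5(\net)$ equals its min-cut bound if and only if
$\capa_{0+}(\net)\ge c$.\\
(iii) If $\net$ has the edge removal property, then \eqref{eq:formula} holds. In
particular, it holds for every index coding network.\\
(iv) If \eqref{eq:formula} holds for some $c>\capa(\net)$, then $\net$ has the
weak edge removal property.
\end{theorem}

Appendix~\ref{app:nonlin} contains the proof. Parts (ii) and (iv) are analogous
to the result of \cite{wel} on two-unicast networks.

For an example, let $c=1$ and let all the $m$ pairs of $\net$ share a single
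edge. This is the network on which $C_1$ fails, and it is an index coding
network. The capacities of $C_3(\net)$ and $C_5(\net)$ are
$\frac23+\frac1{3m}$ and $m+\frac23+\frac1{3m}$ respectively. So even with two
sources and two terminals, the capacity can have an arbitrarily large
denominator.

\section{Some consequences of the constructions}
\label{sec:conseq}

In this section $c=1$. We use the fact that every communication network can be
effectively converted to a multiple-unicast network which is solvable, and
linearly solvable, over the same alphabets~(\cite{dz}).

\subsection{Undecidability}

\begin{theorem}
Fix a finite abelian group $G$ of order $q\ge2$. No algorithm decides, for a
given sum-network with two sources and two terminals, whether its min-cut bound
is an achievable rate over $G$.
\end{theorem}
\begin{IEEEproof}
By \cite[Theorem~23]{li}, for fixed $q\ge2$ it is undecidable whether a given
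communication network is solvable over an alphabet of size $q^n$ for some $n$. So
it is undecidable whether a multiple-unicast network $\net$ has an $(n,n)$
solution over $G$ for some $n$. By Theorem~\ref{th:twofrac}(ii), this happens if
and only if the rate $m+1$ is achievable in $C_5(\net)$.
\end{IEEEproof}

\subsection{Linear codes, reversibility and achievability of capacity}

The following phenomena were established in \cite{rd} without restricting the
numbers of sources and terminals.

\begin{theorem}
Each of the following holds for some sum-network with two sources and two
terminals. Here $\mu$ denotes its min-cut bound.\\
(i) The rate $\mu$ is achievable over some finite field, but it is not achievable
by linear codes over any finite field.\\
(ii) The rate $\mu$ is achievable over some group, but it is not achievable in
the reverse network over any group.\\
(iii) Over every group, the capacity is $\mu$ and is not achievable.\\
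(iv) A linear $(\mu,1)$ solution over $F$ exists if and only if a prescribed
finite set of integer polynomials has a common root in $F$.
\end{theorem}
\begin{IEEEproof}
We start from the multiple-unicast networks used for the same purpose in
\cite[Sections~IV--VI]{rd}. The first is solvable over an alphabet of size $4$
but has no vector linear solution~(\cite{dfz05}). The second is solvable, while
its reverse is not solvable over any alphabet~(\cite{dz}). The third has capacity
$1$ but no solution of rate one~(\cite{dfz06}). The fourth is scalar linearly
solvable over $F$ exactly when the polynomials have a common root in
$F$~(\cite{dfz08}). Apply Theorem~\ref{th:two} to the first two, and
Theorem~\ref{th:twofrac} to the last two. The value of the capacity in (iii)
follows from Theorem~\ref{th:nonlin}(i).
\end{IEEEproof}

An equivalence at rate one does not show that linear codes stay away from the
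capacity. An equivalence at all rates does.

\begin{corollary}
There is a sum-network which, over every finite field, has capacity $1$ and
linear capacity at most $32/33$.
\end{corollary}
\begin{IEEEproof}
Claims~\ref{cl:conv} and \ref{cl:dir} in Appendix~\ref{app:frac} remain true,
with the same proofs, if several terminals of $\net$ demand the same source. One
only has to give each terminal which demands the $i$-th source its own copy of
$t_i$. So the formulas of Corollary~\ref{cor:cap} hold for $B(\net)$ in this case
too. The network of \cite{dfz05} has linear capacity at most $10/11$ over every
finite field. Its capacity is $1$, and this does not depend on the
alphabet~(\cite{cdfz}). Finally, $\varphi(1)=1$ and $\varphi(10/11)=32/33$.
\end{IEEEproof}

\section{Discussion}
\label{sec:disc}

Finding the capacity of a sum-network is at least as hard as finding that of a
multiple-unicast network, for linear and for non-linear codes. For solvability
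and for linear capacity, this is already so with two sources and two terminals.
The simple criterion of \cite{ram} is thus special to rate one.

Two questions remain. The first is whether two sources and two terminals can
capture the non-linear capacity of every multiple-unicast network. By
Theorem~\ref{th:nonlin}, the statement that $C_5$ does so lies between the two
edge removal statements. The second is whether, with more sources and terminals,
one can construct a sum-network whose capacity equals $\capa(\net)$ with no
shift. With two sources or two terminals this is impossible, since the capacity
over a field is then either $0$ or at least $1$~(\cite{ram}).

\appendices

\section{Proof of Theorem~\ref{th:frac}}
\label{app:frac}

Put $j=3k-2\nu$. We prove three claims. Each holds for arbitrary solutions over
$G$, and also for linear solutions over $F$. The messages of $s_i,p_i,p_i'$ in
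$B(\net)$ are denoted by $X_i,P_i,P_i'$.

\begin{claim}
\label{cl:conv}
If $B(\net)$ has a $(k,n)$ solution, then $k\le\nu$ and $\net$ has a $(j,n)$
solution.
\end{claim}
\begin{IEEEproof}
Let $U_i(X_i,P_i)$ and $U_i'(X_i,P_i')$ be the vectors on $(u_i,v_i)$ and
$(u_i',v_i')$. Set all the messages other than $X_i,P_i$ to zero. The input of
$t$ is then a function of $U_i$, so $U_i$ determines $X_i+P_i$. In particular,
$k\le\nu$. In the same way, the terminal $t'$ shows that $U_i'$ determines
$X_i+P_i'$. We may now assume $j>0$.

The map $(X_i,P_i,P_i')\mapsto(U_i,U_i')$ goes from $G^{3k}$ to $G^{2\nu}$. So it
is constant on some set $\Phi_i$ with at least $q^j$ elements. For a linear code,
we take $\Phi_i$ to be the kernel. On $\Phi_i$, the two partial sums have
constant values $\lambda_i$ and $\lambda_i'$. Hence
\[
\Phi_i=\{(x,\lambda_i-x,\lambda_i'-x):x\in A_i\}
\]
for a set $A_i\subseteq G^k$ with $|A_i|\ge q^j$.

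Fix $i$, and let $(X_1,\ldots,X_m)$ vary over $A_1\times\cdots\times A_m$. Choose
the remaining messages as
\[
P_l=\lambda_l-X_l\ \text{ for all } l,\qquad P_i'=\lambda_i'-X_i,\qquad
P_l'=0\ \text{ for } l\ne i.
\]
Then $U_1,\ldots,U_m$ and $U_i'$ are constant. So every link into $t_i$ other
than $(z_i,t_i)$ carries a constant. The sum of all the messages, which $t_i$
computes, is
\[
\lambda_1+\cdots+\lambda_m+\lambda_i'-X_i .
\]
Therefore the vector on $(z_i,t_i)$ determines $X_i$. This vector is computed at
$z_i$, and it depends only on $X_1,\ldots,X_m$. Thus, for every $i$, the node
$z_i$ can recover $X_i$ whenever $(X_1,\ldots,X_m)\in A_1\times\cdots\times A_m$.

To solve $\net$, let $w_i$ map its message injectively from $G^j$ into $A_i$,
apply the function of the link $(s_i,w_i)$, and then follow the given code. In
the linear case, $A_i$ is a subspace and all the constants are zero. So the
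injections and the decoding functions can be taken to be linear.
\end{IEEEproof}

In the next two claims $k\le\nu$. Since $k-2(\nu-k)=j$, a vector in $G^k$ can be
cut into three pieces, where the first two have length at most $\nu-k$ and the
third has length $\max\{j,0\}$.

\begin{claim}
\label{cl:dir}
If $\net$ has a $(j,n)$ solution, then $B(\net)$ has a $(k,n)$ solution.
\end{claim}
\begin{IEEEproof}
Every source sends its message on all its links. The link $(u_i,v_i)$ carries
$X_i+P_i$ and the first piece of $X_i$. The link $(u_i',v_i')$ carries $X_i+P_i'$
and the second piece. The nodes $v_i,v_i'$ forward these vectors, and the third
piece goes to $t_i$ through $\net$. The terminals $t$ and $t'$ add the partial
sums and the messages that they receive. The terminal $t_i$ knows $X_i$, and
computes
\[
\sum_l(X_l+P_l)+\sum_{l\ne i}P_l'+(X_i+P_i')-X_i .
\]
\end{IEEEproof}

\begin{claim}
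\label{cl:rev}
If $\rev\net$ has a $(j,n)$ solution, then $\rev{B(\net)}$ has a $(k,n)$
solution.
\end{claim}
\begin{IEEEproof}
The sources are now $t,t',t_i$. They send their messages $T,T',T_i$ on all their
links. The link $(v_i,u_i)$ carries $T+\sum_lT_l$ and the first piece of $T_i$.
The link $(v_i',u_i')$ carries $T'+T_i$ and the second piece. The nodes
$u_i,u_i'$ forward these vectors, and the third piece goes to $s_i$ through
$\rev\net$.

The terminal $p_i$ adds $T'$ to the first partial sum. The terminal $p_i'$ adds
$T$ and the $T_l$, $l\ne i$, to the second. The terminal $s_i$ knows $T_i$, and
subtracts it from the total of the two partial sums.
\end{IEEEproof}

\textbf{Proof of parts (i) and (ii):} Consider a $(k,n)$ solution of $C_3(\net)$,
and set the messages of the second part to zero. The links coming from that part
then carry constants, which are zero for a linear code. This gives a $(k,n)$
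solution of $B(\net)$. By Claim~\ref{cl:conv}, $k\le\nu$ and $\net$ has a $(j,n)$
solution.

Conversely, let $k\le\nu$ and let $\net$ have a $(j,n)$ solution.
Claim~\ref{cl:dir} solves the first part of $C_3(\net)$. Claim~\ref{cl:rev},
applied to $\rev\net$ in place of $\net$, solves the second part. Each terminal
also receives the messages of the other part directly, and adds them.

\textbf{Proof of parts (iii) and (iv):} Reversing $C_3(\net)$ gives
$C_3(\rev\net)$, with the two parts exchanged. So the statements just proved
apply to it.

\section{Proof of Theorem~\ref{th:twofrac}}
\label{app:twofrac}

Put $\sigma=\nu-k$, so that the message length is $K=(m+1)\nu-\sigma$ and
$3k-2\nu=\nu-3\sigma$.

\textbf{Construction of the code:} Suppose that $\net$ has a $(\nu-3\sigma,n)$
solution. Choose integers $0\le\sigma_1,\sigma_2\le\sigma$ with
$\sigma_1+\sigma_2=\min\{2\sigma,k\}$, and let
\[
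\sigma_3=k-\sigma_1-\sigma_2=\max\{\nu-3\sigma,0\}.
\]
Write $Y=(Y_0,Y_1,\ldots,Y_m)$ with $Y_0\in G^k$ and $Y_i\in G^\nu$. Split these
blocks further as
\[
Y_0=(Y_0^1,Y_0^2,Y_0^3),\qquad Y_i=(Y_i^1,Y_i^2,Y_i^3,Y_i^4),
\]
where the parts numbered $1,2,3,4$ have lengths
$\sigma_1,\sigma_2,\sigma_3,\sigma$. Split $X$ and $S$ in the same way. Take
\begin{align*}
x_i&=(X_i^1,\ X_i^2+X_0^2,\ X_i^3,\ X_i^4),\qquad y_i=Y_i,\\
e_i&=(Y_i^1+Y_0^1,\ Y_i^2+Y_0^2,\ Y_0^3,\ Y_i^4).
\end{align*}
The nodes $\xi_i,\eta_i,v_i$ forward what they receive. The node $u_1$ gets $Y_0$
from $s_Y$, and $u_{i+1}$ recovers $Y_0$ from $e_i$ and $y_i$. So every $u_i$,
$i\le m$, can form $e_i$. The network $\net$ delivers $Y_i^3$ to $\alpha_i$. This
node replaces the third part of $e_i$ by $Y_i^3$ and adds $x_i$. The node
$\beta_i$ adds $x_i$ and $y_i$. Thus
\[
a_i=S_i+(Y_0^1,\ S_0^2,\ 0,\ 0),\qquad b_i=S_i+(0,\ X_0^2,\ 0,\ 0).
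\]
The node $u_{m+1}$ knows $Y_0$, and gets $X_0$ from $s_X$. It sends
$(S_0,Y_0^1)$ to $t_a$ and $(S_0,X_0^2)$ to $t_b$. Each of these has length at
most $k+\sigma=\nu$. Both terminals now recover $S$ by subtraction. The code is
linear if that of $\net$ is. This proves the direct statements in (i) and (ii).

\textbf{The converse:} We first prove a bound which holds for all codes.

\begin{claim}
\label{cl:ent}
Consider any $((m+1)\nu-\sigma,n)$ solution of $C_5(\net)$ with positive message
length, and let $\tau=m\nu-H(y)$. Then $0\le\tau\le\sigma$, and
$H(y_i\mid o_i)\le3\sigma-\tau$ for all $i$.
\end{claim}
\begin{IEEEproof}
The pair $d=(o_i,e_i)$ is a function of $Y$, since $s_X$ has no path to $z_i$ or
to $u_i$. Further, $a_i$ is a function of $(x_i,d)$, and $b_i$ is a function of
$(x_i,y_i)$. Lemma~\ref{lem:align} with $L=m+1$ gives
\begin{equation}
H(y_i\mid o_i,e_i)\le2\sigma.
\label{eq:two}
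\end{equation}
Set $X=0$. The vectors $e_{i+1},\ldots,e_m$ are functions of $(e_i,y)$, and hence
so are all the inputs of $t_b$. Therefore $(e_i,y)$ determines $Y$, and
\begin{equation}
H(e_i\mid y)=K-H(y)=\nu-\sigma+\tau.
\label{eq:cut}
\end{equation}
Since $H(y)\le m\nu$ and $H(e_i)\le\nu$, we get $0\le\tau\le\sigma$. Since
$(y_i,o_i)$ is a function of $y$, \eqref{eq:cut} also gives
\[
I(y_i;e_i\mid o_i)=H(e_i\mid o_i)-H(e_i\mid y_i,o_i)\le\nu-H(e_i\mid y)=\sigma-\tau .
\]
Adding this to \eqref{eq:two} proves the claim.
\end{IEEEproof}

If $k=\nu$, then $\sigma=\tau=0$. So $y$ takes all values and $o_i$ determines
$y_i$. The induced code is then a $(\nu,n)$ solution of $\net$, which completes
the proof of (ii).

Now let the solution be linear, with $k$ arbitrary. The vector $y$ is uniform on
a subspace $\mathcal Y\subseteq(F^\nu)^m$ of codimension $\tau$. Define two
subspaces of $F^\nu$ by
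\begin{align*}
W_i&=\{v:(0,\ldots,0,v,0,\ldots,0)\in\mathcal Y,\text{ with $v$ in position $i$}\},\\
Z_i&=\{y_i:y\in\mathcal Y,\ o_i(y)=0\}.
\end{align*}
Then $\dim W_i\ge\nu-\tau$. Given $o_i$, the vector $y_i$ is uniform on a coset
of $Z_i$. So $\dim Z_i=H(y_i\mid o_i)\le3\sigma-\tau$. Let $A_i$ be a complement
of $W_i\cap Z_i$ in $W_i$. Then
\[
\dim A_i\ge(\nu-\tau)-(3\sigma-\tau)=\nu-3\sigma .
\]
The product $A_1\times\cdots\times A_m$ lies in $\mathcal Y$. If $y$ is in this
product and $o_i(y)=0$, then $y_i\in A_i\cap Z_i=\{0\}$. So on the product, $y_i$
is a linear function of $o_i$. Restricting the input of each $w_i$ to $A_i$ in
the induced code gives a linear $(\nu-3\sigma,n)$ solution of $\net$.

The formula for the linear capacity follows as in Corollary~\ref{cor:cap}, since
no rate above $(m+1)c$ is achievable.

\section{Proof of Theorem~\ref{th:nonlin}}
\label{app:nonlin}

We first turn dependent inputs and imperfect decoding into a zero-error code with
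a helper. The idea of letting a helper point to an input on which the code works
is from \cite{le}.

\begin{claim}
\label{cl:help}
Consider a code of block length $n$ on $\net$, in which $w_i$ takes an input
$y_i\in G^\nu$ and $z_i$ produces an output $o_i(y)$. Suppose that under some
distribution $P$ of $y$, we have $H(y)=m\nu-\tau$ and $H(y_i\mid o_i)\le\rho$ for
all $i$. Then $\capa_\delta(\net)\ge(\nu-\rho)/n$ for every $\delta>\tau/n$.
\end{claim}
\begin{IEEEproof}
We may assume $\rho<\nu$. Fix $\epsilon>0$ with $\rho+2\epsilon<\nu$ and
$\tau+2\epsilon<\delta n$. Repeat the code $\ell$ times independently, and use
bold letters for the repeated variables. For each value $\mathbf o_i$ of positive
probability, let
\[
L_i(\mathbf o_i)=\{\mathbf y_i:P(\mathbf y_i\mid\mathbf o_i)\ge q^{-\ell(\rho+\epsilon)}\}.
\]
This list has at most $q^{\ell(\rho+\epsilon)}$ elements. Let $\Omega$ be the set
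of all $\mathbf y$ such that $0<P(\mathbf y)\le q^{-\ell(m\nu-\tau-\epsilon)}$ and
$\mathbf y_i\in L_i(\mathbf o_i(\mathbf y))$ for all $i$. By the weak law of large
numbers, $P(\Omega)\ge1/2$ for large $\ell$. Hence
$|\Omega|\ge\frac12q^{\ell(m\nu-\tau-\epsilon)}$. Put
\[
k=\lfloor\ell(\nu-\rho-2\epsilon)\rfloor,\qquad r=\lceil\ell(\tau+2\epsilon)\rceil .
\]

A \emph{codebook} consists of $m$ maps $f_i:G^k\to G^{\ell\nu}$. Call it
\emph{good} for a message tuple $(M_1,\ldots,M_m)$ if
$\mathbf y=(f_1(M_1),\ldots,f_m(M_m))$ lies in $\Omega$ and, for each $i$, $M_i$
is the only message which $f_i$ maps into $L_i(\mathbf o_i(\mathbf y))$.

Choose all the values of the maps independently and uniformly, and fix a message
tuple. The probability that $\mathbf y\in\Omega$ is at least
$\frac12q^{-\ell(\tau+\epsilon)}$. Given such a $\mathbf y$, the probability that
some other message is mapped into the corresponding list is at most
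$mq^{k+\ell(\rho+\epsilon)-\ell\nu}\le mq^{-\ell\epsilon}$. So for large $\ell$,
the codebook is good with probability at least
$\frac14q^{-\ell(\tau+\epsilon)}$.

Now choose $q^r$ codebooks independently. The expected number of message tuples
for which none of them is good is at most $q^{mk}\exp(-q^{\ell\epsilon}/4)$. This
is less than $1$ for large $\ell$. Fix a choice with no such tuple, and let the
helper $h\in G^r$ name a good codebook for the actual messages. The source $w_i$
feeds $f_i(M_i)$ to the repeated code. The terminal $z_i$ outputs the unique
message which $f_i$ maps into its list. This is a $(k,\ell n)$ solution with
$r\le\delta\ell n$ helper symbols when $\ell$ is large. Let $\ell\to\infty$ and
then $\epsilon\to0$.
\end{IEEEproof}

By Claims~\ref{cl:ent} and \ref{cl:help}, every $((m+1)\nu-\sigma,n)$ solution of
$C_5(\net)$ gives a number $\tau\in[0,\sigma]$ such that
\begin{equation}
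\capa_\delta(\net)\ge c-\frac{3\sigma}{n}+\frac{\tau}{n}
\qquad\text{for all }\delta>\frac{\tau}{n}.
\label{eq:key}
\end{equation}

\textbf{Proof of part (i):} By Theorem~\ref{th:twofrac}(ii), the rate
$mc+\varphi(0)$ is always achievable. So assume $\capa_{0+}(\net)>0$. Then every
$z_i$ can be reached from some source of $\net$, since otherwise it would have to
decode from the helper alone.

Take a $(j,n)$ solution of $\net$ with $j\le cn$ and with $r\le\delta n$ helper
symbols. Repeat it three times, and use it in the code of
Appendix~\ref{app:twofrac} with block length $3n$ and $k=j+2cn$. The source $s_Y$
knows all the messages $Y_i^3$ of $\net$, so it can compute the $3r$ helper
symbols. With $3r$ more uses of the network, it sends them through the $\eta_i$
to all the $w_i$, and through $\net$ to all the $z_i$. The resulting rate is at
least $(mc+\varphi(j/n))/(1+\delta)$. Take the supremum over such solutions, and
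let $\delta\to0$.

\textbf{Proof of part (ii):} If $\capa_{0+}(\net)\ge c$, apply part (i).
Conversely, if the capacity is $(m+1)c$, then there are solutions with $\sigma/n$
arbitrarily small. Then \eqref{eq:key} gives $\capa_\delta(\net)\ge c$ for every
$\delta>0$.

\textbf{Proof of part (iii):} Combine \eqref{eq:er} with \eqref{eq:key}, and let
$\delta$ decrease to $\tau/n$. This gives $\capa(\net)\ge c-3\sigma/n$. Since
also $\sigma\ge0$, the rate $(m+1)c-\sigma/n$ of the solution is at most
$mc+\varphi(\capa(\net))$. Part (i) gives the opposite inequality.

Now let $\net$ be an index coding network, and consider a $(k,n)$ solution with
$r\le\delta n$ helper symbols. When the other messages are fixed, the message of
$w_i$ is determined by $h$ and the vector on $(u,v)$. Hence $k\le n+r$. So with
block length $n+r$, each source can send its whole message on each outgoing edge.
The node $u$ then computes $h$ and the old vector on $(u,v)$, and sends both to
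all the terminals through $v$. Each terminal can now recompute all its old
inputs. This is an ordinary solution, and its rate is
\[
\frac{k}{n+r}=\frac kn-\frac rn\cdot\frac{k}{n+r}\ge\frac kn-\delta .
\]
So \eqref{eq:er} holds.

\textbf{Proof of part (iv):} Part (i) and \eqref{eq:formula} give
$\min\{c,\capa_{0+}(\net)\}\le\capa(\net)<c$. Hence
$\capa_{0+}(\net)\le\capa(\net)$. The opposite inequality holds by definition.

\end{document}
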